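\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\moy}[1]{\langle\,#1\,\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ths}{\theta_{\mathrm s}}
\newcommand{\barE}{\underline{\mathbf E}_m^{\boldsymbol{\epsilon'},\boldsymbol{\epsilon}}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbf A}

\begin{document}

\begin{center}
\textbf{\Large On the elementary blocks of correlation functions of the open\\[1mm]
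XYZ spin 1/2 chain: a derivation by recursion on the sites}

\vspace{20pt}

Claude. Autonomous unpublished manuscript

\vspace{20pt}
\end{center}

\begin{abstract}
In this paper, we revisit the multiple sum representation obtained by Niccoli and Terras for the elementary blocks of correlation functions of the finite open XYZ chain, when the six boundary parameters obey one constraint. We give a short proof of it, based on one formula which expands an off-shell boundary Bethe state along its first site. This formula follows from Baxter's pair propagation property and from an interpolation in one variable. Used to remove the first $m$ sites and to put them back, it gives the action of local operators. Used on one additional site, it gives the action of the transfer matrix, and hence a linear system whose solution is the $m\times m$ determinant of the final result. The computation requires no separated basis, no boundary-bulk decomposition, no solution of the quantum inverse problem and no determinant formula for scalar products. It also restores a normalisation factor which is missing from the original statement.
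\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the open XYZ spin 1/2 chain whose two boundary fields are related by one constraint. Niccoli and Terras have expressed a family of elementary blocks of its correlation functions, on the finite lattice, as multiple sums over the Bethe roots \cite[Theorem~6.1]{NicT25}. Our purpose is to give a simpler proof of this result.

Let us first recall where such formulas come from. Multiple integral representations were found for the infinite XXZ chain in \cite{JimMMN92}. They were derived from the finite lattice in \cite{KitMT00}, by combining the solution of the quantum inverse problem (see \cite{MaiT00}) with Slavnov's determinant \cite{Sla89}. This method was adapted to open chains with diagonal boundary terms in \cite{KitKMNST07}. As the inverse problem is solved there in terms of the bulk monodromy matrix, one has to decompose the boundary Bethe states into bulk ones, to act on the latter, and to resum the result. Non-diagonal boundary terms were treated in \cite{Nic21,NicT22,NicT23,NicT26} with the help of the Separation of Variables (SoV). Among other recent works on neighbouring questions, let us mention \cite{BarBR26} on boundary one-point functions of the open XXZ chain, and \cite{Fuk26} on factorised correlation functions of periodic chains.

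The XYZ case requires Baxter's Vertex-IRF transformation \cite{Bax73,FadT79} in its elliptic form. The proof of \cite{NicT25}, which is to our knowledge the only one available, has five steps. One constructs a SoV basis \cite{FalN14} and identifies separate states with boundary Bethe states. One establishes a boundary-bulk decomposition of these states. One computes the action of local operators on bulk states through the inverse problem. One recombines the outcome into separate states. Finally, one applies the determinant formula for their scalar products, which is the main result of \cite{NicT24}.

Here these steps are replaced by Proposition~\ref{prop-site}, which relates the Bethe states of a chain to those of the same chain deprived of its first site. An elementary operator on $m$ sites is a tensor product of matrices of rank one. Its $m$ covectors remove the sites $1,\ldots,m$, and its $m$ vectors put them back in the reverse order. The summand of the final formula is the product of the weights met along the way. The same proposition gives the action of the transfer matrix, from which the few ratios of scalar products that are needed follow by linear algebra. Besides standard identities for the R- and K-matrices, we only use that the transfer matrices commute and are even. The simplicity of their spectrum \cite{NicT24} serves only to identify the state in which the mean value is taken.

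Several ingredients of the proof are borrowed. The Bethe states are those of Fan, Hou, Shi and Yang \cite{FanHSY96}, and the action of the transfer matrix on them is of the usual Bethe ansatz type; we rederive it because this is short. Splitting a Bethe state along the chain is the idea of the composite model of Izergin and Korepin \cite{IzeK84}. Freezing a site and interpolating in its inhomogeneity is their method for partition functions \cite{Kor82,Ize87}, which was applied to reflecting ends in \cite{Tsu98,Fil10} and to the corresponding six-vertex wave functions by Motegi \cite{Mot17}. Reversing the sign of an inhomogeneity in an off-shell state is familiar from the boundary qKZ equations \cite{ResSV15}. The linear system for scalar products is due to Belliard and Slavnov \cite{BelS19}, see also \cite{SlaZZ20}. The choice of local operators and the final formula are those of \cite{NicT25}. Our contribution is to show that the one-site recursion is enough to carry out the whole computation.

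The plan is as follows. Section~\ref{sec-model} fixes the notations, and Section~\ref{sec-gauge} introduces the Bethe states. In Section~\ref{sec-rec} we prove the one-site recursion and deduce the action of the transfer matrix. The action of local operators is computed in Section~\ref{sec-act}. The main result, Theorem~\ref{th-main}, is stated and proved in Section~\ref{sec-corr}, where we also point out a misprint in its original formulation. An appendix contains two identities for the K-matrix.

\section{The open XYZ chain: algebraic framework}
\label{sec-model}

We follow the conventions of \cite{NicT24,NicT25}. Let $\Im\omega>0$ and $\Gamma=\pi\mathbb Z+\pi\omega\mathbb Z$, and let $\eta$ be such that $k\eta\notin\Gamma$ for every integer $k\neq0$. We write $\theta_j(u)=\theta_j(u|\omega)$ and $\vartheta_j(u)=\theta_j(u|2\omega)$ for the Jacobi theta functions, and
\begin{equation}
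  \theta(u)=\theta_1(u),\qquad \ths(u,v)=\theta(u-v)\,\theta(u+v).
\end{equation}
The eight-vertex R-matrix is
\begin{equation}
  R(u)=\frac{2}{\theta_2(0)\vartheta_4(0)}
  \begin{pmatrix} \mathrm a&0&0&\mathrm d\\ 0&\mathrm b&\mathrm c&0\\ 0&\mathrm c&\mathrm b&0\\ \mathrm d&0&0&\mathrm a\end{pmatrix},
  \qquad
  \begin{aligned}
  \mathrm a&=\vartheta_4(\eta)\,\vartheta_4(u)\,\vartheta_1(u+\eta),\\
  \mathrm b&=\vartheta_4(\eta)\,\vartheta_1(u)\,\vartheta_4(u+\eta),\\
  \mathrm c&=\vartheta_1(\eta)\,\vartheta_4(u)\,\vartheta_4(u+\eta),\\
  \mathrm d&=\vartheta_1(\eta)\,\vartheta_1(u)\,\vartheta_1(u+\eta).
  \end{aligned}
\end{equation}
Denoting by $\mathbb P$ the permutation operator, one has
\begin{align}
  &R_{12}(u)=R_{21}(u),\qquad R(0)=\theta(\eta)\,\mathbb P,\qquad
  \sigma_1^y\,R_{12}^{t_1}(u)\,\sigma_1^y=-R_{12}(-u-\eta),\label{R-prop}\\
  &R_{12}(u+\pi)=-\sigma_1^z R_{12}(u)\sigma_1^z,\qquad
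  R_{12}(u+\pi\omega)=-e^{-2iu-i\pi\omega-i\eta}\,\sigma_1^x R_{12}(u)\sigma_1^x.\label{R-per}
\end{align}
The boundary matrix \cite{InaK94,HouSFY95} depends on three parameters $\alpha_1,\alpha_2,\alpha_3$:
\begin{align}
  &K(u)=\frac{\theta(2u)}{2}\left[\frac{\mathbb I}{\theta_1(u)}+\frac{c^x\,\sigma^x}{\theta_4(u)}+\frac{ic^y\,\sigma^y}{\theta_3(u)}+\frac{c^z\,\sigma^z}{\theta_2(u)}\right],\label{def-K}\\
  &c^x=\prod_{\ell=1}^3\frac{\theta_4(\alpha_\ell)}{\theta_1(\alpha_\ell)},\qquad
  c^y=-\prod_{\ell=1}^3\frac{\theta_3(\alpha_\ell)}{\theta_1(\alpha_\ell)},\qquad
  c^z=\prod_{\ell=1}^3\frac{\theta_2(\alpha_\ell)}{\theta_1(\alpha_\ell)}.
\end{align}
We set $K_\pm(\lambda)=K(\lambda\pm\eta/2)$, with parameters $\alpha_1^\pm,\alpha_2^\pm,\alpha_3^\pm$.

The sites $n=1,\ldots,N$ carry spaces $\mathcal H_n=\mathbb C^2$ and inhomogeneity parameters $\xi_n$. We shall also make use, once, of an additional site $n=0$. We use the shortcut notations
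\begin{equation}
  z=\lambda-\eta/2,\qquad \zeta_n=\xi_n-\eta/2 .
\end{equation}
The boundary monodromy matrix $\cU_n$ of the sites $n,\ldots,N$, with auxiliary space labelled by $a$, is defined by
\begin{equation}\label{def-U}
  \cU_{N+1}(\lambda)=K_-(\lambda),\qquad
  \cU_n(\lambda)=R_{an}(z-\xi_n)\ \cU_{n+1}(\lambda)\ R_{an}(z+\xi_n).
\end{equation}
It satisfies the reflection equation \cite{Skl88}, in which the superscripts indicate the auxiliary spaces:
\begin{equation}\label{refl}
  R_{aa'}(\lambda-\mu)\,\cU_n^{a}(\lambda)\,R_{aa'}(\lambda+\mu-\eta)\,\cU_n^{a'}(\mu)
  =\cU_n^{a'}(\mu)\,R_{aa'}(\lambda+\mu-\eta)\,\cU_n^{a}(\lambda)\,R_{aa'}(\lambda-\mu).
\end{equation}
The transfer matrix is $\cT(\lambda)=\tr_a[K_+(\lambda)\,\cU_1(\lambda)]$. In the homogeneous limit it generates the XYZ Hamiltonian with boundary fields. For all values of the parameters, one has \cite{Skl88}, \cite[Proposition~3.1]{NicT24}
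\begin{equation}\label{T-even}
  [\cT(\lambda),\cT(\mu)]=0,\qquad \cT(-\lambda)=\cT(\lambda).
\end{equation}

We suppose that, for some integer $M\geq0$,
\begin{equation}\label{constraint}
  \sum_{\ell=1}^3(\alpha_\ell^++\alpha_\ell^-)=(N-2M-1)\,\eta ,
\end{equation}
and we define the gauge parameters $\alpha,\beta$ by
\begin{equation}\label{gauge}
  \alpha\eta=-\alpha_3^+,\qquad \beta\eta=-\alpha_1^+-\alpha_2^+.
\end{equation}
In \cite{NicT25}, these relations involve signs $\epsilon_{\alpha_\ell^\pm}$, with product $1$ at each end of the chain, and a distinguished index $i_+$. The matrix \eqref{def-K} is symmetric in its three parameters and is unchanged when two of them change sign. We have therefore lost nothing by absorbing the signs into the $\alpha_\ell^\pm$ and taking $i_+=3$. We finally introduce the functions
\begin{align}
  &\mathsf k_\pm(u)=\prod_{\ell=1}^3\frac{\theta(\alpha_\ell^\pm-u)}{\theta(\alpha_\ell^\pm)},
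  \qquad
  \kappa_n(\lambda)=\mathsf k_-(z)\prod_{k=n}^N\ths(\lambda+\tfrac\eta2,\xi_k),\\
  &\bA(\lambda)=\frac{\theta(2\lambda+\eta)}{\theta(2\lambda)}\,\mathsf k_+(z)\,\kappa_1(\lambda),
  \qquad
  h(\lambda)=\theta(\lambda+\tfrac\eta2+\alpha_1^+)\,\theta(\lambda+\tfrac\eta2+\alpha_2^+),\label{def-A}
\end{align}
and the constant $\Pi=\prod_{\ell=1}^3\theta(\alpha_\ell^+)$. The function $\bA$ is the one denoted by $\bA_{\boldsymbol\varepsilon}$ in \cite{NicT25}.

Until the statement of Theorem~\ref{th-main}, the $\xi_n$ and the $\alpha_\ell^\pm$ are generic subject to \eqref{constraint}. Our formulas are identities between meromorphic functions. They are proved for generic spectral parameters, and can then be used wherever all their terms are finite.

\section{Gauge transformation and boundary Bethe states}
\label{sec-gauge}

\subsection{The Vertex-IRF vectors}

Let
\begin{equation}
  Y_\gamma(u)=\begin{pmatrix}\vartheta_2(u-\gamma\eta)\\ \vartheta_3(u-\gamma\eta)\end{pmatrix},\qquad
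  \bar Y_\gamma(u)=\big(\vartheta_3(u-\gamma\eta),\ -\vartheta_2(u-\gamma\eta)\big).
\end{equation}
These vectors never vanish. They satisfy $Y_\gamma(u)=Y_{-\gamma}(-u)=Y_{\gamma+1}(u+\eta)$ and
\begin{align}
  &\bar Y_{\gamma-b}(u)\,Y_{\gamma+b}(u)=\theta(u-\gamma\eta)\,\theta(b\eta),\label{wronskian}\\
  &Y_\gamma(u+\pi)=-\sigma^z\,Y_\gamma(u),\qquad
  Y_\gamma(u+\pi\omega)=e^{-iu+i\gamma\eta-i\pi\omega/2}\,\sigma^x\,Y_\gamma(u).\label{Y-per}
\end{align}
Of the Vertex-IRF correspondence, we only need the pair propagation property \cite{Bax73,FadT79}:
\begin{align}
  R_{12}(u-v)\ Y_\gamma(u)_1\,Y_{\gamma+1}(v)_2&=\theta(u-v+\eta)\ Y_{\gamma+1}(u)_1\,Y_\gamma(v)_2,\label{pa}\\
  \bar Y_\gamma(v)_2\ R_{12}(u-v)\ Y_\gamma(u)_1&=\theta(u-v)\ Y_{\gamma-1}(u)_1\,\bar Y_{\gamma+1}(v)_2,\label{pb}\\
  \bar Y_\gamma(u)_1\,\bar Y_{\gamma+1}(v)_2\ R_{12}(u-v)&=\theta(u-v+\eta)\ \bar Y_{\gamma+1}(u)_1\,\bar Y_\gamma(v)_2.\label{pc}
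\end{align}
The last two relations are obtained from the first one by transposing one or both spaces and using \eqref{R-prop}. Their boundary counterpart \cite{FanHSY96}, checked in Appendix~\ref{app-K} in the present normalisation, is
\begin{equation}\label{pK}
  K(u)\,Y_\gamma(u)=\prod_{\ell=1}^3\frac{\theta(\alpha_\ell-u)}{\theta(\alpha_\ell)}\ Y_\gamma(-u)
  \qquad\text{for}\quad\gamma\eta=\alpha_1+\alpha_2+\alpha_3 .
\end{equation}
Applied at $u=z+\eta$ with parameters $(\pm\alpha_1^+,\pm\alpha_2^+,\alpha_3^+)$, it gives the action of $K_+(\lambda)$ on the two vectors $Y_{\alpha\pm\beta+1}(-z)$. By \eqref{wronskian}, this action amounts to
\begin{equation}\label{K+}
  \Pi\,\theta(\beta\eta)\,K_+(\lambda)
  =h(-\lambda-\eta)\,Y_{\alpha+\beta-1}(z)\,\bar Y_{\alpha-\beta+1}(-z)
  -h(\lambda)\,Y_{\alpha-\beta-1}(z)\,\bar Y_{\alpha+\beta+1}(-z).
\end{equation}
In particular, whether or not \eqref{constraint} holds,
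\begin{equation}\label{rank-one}
  \Pi\,\cT(\lambda)=\theta(2\lambda+\eta)\ \bar Y_{\alpha-\beta+1}(-z)\ \cU_1(\lambda)\ Y_{\alpha+\beta-1}(z)
  \qquad\text{if}\quad\alpha_1^+=-\lambda-\tfrac\eta2 .
\end{equation}

\subsection{The boundary Bethe states}

At site $n$ we write $\ket{\gamma}_n=Y_\gamma(-\xi_n)$ and ${}_n\bra{\gamma}=\bar Y_\gamma(-\xi_n)$. Let
\begin{equation}\label{def-B}
  \cB_n(\lambda|\gamma)=\frac{\bar Y_\gamma(-z)\ \cU_n(\lambda)\ Y_\gamma(z)}{\theta(2z)\,D_n(\lambda)},
  \qquad
  D_n(\lambda)=\prod_{k=n}^N\ths(\lambda,\zeta_k+\eta),
\end{equation}
and $\beta_n=\beta-2M+n-1$. To a set $S=\{\mu_1,\ldots,\mu_L\}$ of any cardinality we associate the following Bethe state of the sites $n,\ldots,N$:
\begin{equation}\label{def-Psi}
  \Psi_n(S)=\prod_{j=1\to L}\cB_n(\mu_j|\alpha-b+2j-1)\ \bigotimes_{k=n}^N\frac{\ket{\alpha+\beta_k}_k}{\theta(\beta_k\eta)},
  \qquad b=\beta_n+2L .
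\end{equation}
We call $b$ the \emph{height} of this state, and we write $\Psi=\Psi_1$. For $|S|=M$, the state $\Psi(S)$ has height $\beta$ and is proportional to the boundary Bethe state used in \cite{NicT25}.

\begin{lemma}\label{lem-basic}
The state $\Psi_n(S)$ is symmetric in the $\mu_j$ and even in each of them. Moreover,
\begin{equation}\label{vacuum}
  \cU_n(\lambda)\ Y_{\alpha+\beta_n-1}(z)_a\,\Psi_n(\emptyset)=\kappa_n(\lambda)\ Y_{\alpha+\beta_n-1}(-z)_a\,\Psi_n(\emptyset).
\end{equation}
\end{lemma}

\begin{proof}
Let $z'=\mu-\eta/2$. Take the matrix element of \eqref{refl} between $\bar Y_{\gamma+1}(-z)_a\bar Y_\gamma(-z')_{a'}$ and $Y_{\gamma+1}(z)_aY_{\gamma+2}(z')_{a'}$. The outer R-matrices are removed by \eqref{pc} and \eqref{pa}, and the inner ones by \eqref{pb}. The same factor $\theta(z-z'+\eta)\theta(z+z')$ appears on both sides, and there remains
$\cB_n(\lambda|\gamma)\,\cB_n(\mu|\gamma+2)=\cB_n(\mu|\gamma)\,\cB_n(\lambda|\gamma+2)$.
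This proves the symmetry.

Next, write \eqref{rank-one} for the chain of sites $n,\ldots,N$, with the parameters of $K_+$ replaced by $(-\lambda-\frac\eta2,\lambda-\frac\eta2,-\gamma\eta)$, so that $(\alpha,\beta)$ is replaced by $(\gamma,1)$. The right hand side is $\ths(2\lambda,\eta)D_n(\lambda)\,\cB_n(\lambda|\gamma)$. The left hand side is even in $\lambda$ by \eqref{T-even}, since $\lambda\to-\lambda$ merely permutes these parameters. Hence $\cB_n$ is even.

For $n=N+1$, \eqref{vacuum} is \eqref{pK}, because $(\alpha+\beta_{N+1}-1)\eta=\sum_\ell\alpha_\ell^-$ by \eqref{constraint}. For $n\leq N$ we proceed by descending induction, using \eqref{def-U} and \eqref{pa}. Let $\gamma=\alpha+\beta_n-1$. The right R-matrix turns $Y_\gamma(z)_a\ket{\gamma+1}_n$ into $\theta(z+\xi_n+\eta)\,Y_{\gamma+1}(z)_a\ket{\gamma}_n$. Then $\cU_{n+1}$ turns $Y_{\gamma+1}(z)_a$ into $\kappa_{n+1}(\lambda)Y_{\gamma+1}(-z)_a$. Finally, the left R-matrix turns $Y_{\gamma+1}(-z)_a\ket{\gamma}_n$ into $\theta(z-\xi_n+\eta)\,Y_\gamma(-z)_a\ket{\gamma+1}_n$.
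\end{proof}

\section{Recursion on the sites}
\label{sec-rec}

For a set $S$, we write $\pm S=\{\mu,-\mu\,:\,\mu\in S\}$. For $v\in\pm S$, we denote by $S_v$ the set $S$ deprived of its element $\pm v$. We set
\begin{equation}
  Q_S(u)=\prod_{\mu\in S}\ths(u,\mu),\qquad f_S(u)=\frac{Q_S(u+\eta)}{Q_S(u)},\qquad W_n(v|S)=g_n(v)\,f_S(v),
\end{equation}
in which
\begin{equation}\label{def-g}
  g_n(v)=\frac{\theta(\eta)\,\theta(v+\frac\eta2-\alpha\eta)\,\kappa_n(-v)}{\theta(2v)\,D_n(v)} .
\end{equation}
It follows from these definitions that
\begin{equation}\label{shift}
  g_n(v)=\frac{\theta(v+\zeta_n)}{\theta(v+\zeta_n+\eta)}\,g_{n+1}(v),\qquad
  W_n(v|S\cup\{\zeta_n\})=\frac{\theta(v-\zeta_n+\eta)}{\theta(v-\zeta_n)}\,W_{n+1}(v|S).
\end{equation}
We shall also need the constant
\begin{equation}\label{def-c}
  c_n=-\frac{g_n(\zeta_n)}{\theta(\eta)}
  =-\frac{\theta(2\zeta_n)\,g_{n+1}(\zeta_n)}{\theta(\eta)\,\theta(2\zeta_n+\eta)}
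  =\frac{\theta(\eta)\,\theta(\xi_n-\alpha\eta)\,\kappa_{n+1}(-\zeta_n)}{D_n(\zeta_n)} .
\end{equation}

\subsection{Removing and restoring one site}

\begin{prop}\label{prop-site}
Let $0\leq n\leq N$ and $S'=S\cup\{\zeta_n\}$. Then
\begin{align}
  &c_n\,\ket{\alpha-b}_n\,\Psi_{n+1}(S)=\Psi_n(S'),\label{down}\\
  &c_n\,\ket{\alpha+b}_n\,\Psi_{n+1}(S)=\sum_{v\in\pm S'}\frac{\theta(v-\zeta_n-b\eta)}{\theta(v-\zeta_n+\eta)}\ W_n(v|S'_v)\ \Psi_n(S'_v),\label{up}
\end{align}
and conversely
\begin{multline}\label{remove}
  \theta(b\eta)\,f_S(\zeta_n)\,\Psi_n(S)=\ket{\alpha+b}_n\,\Psi_{n+1}(S)\\
  -\ket{\alpha-b}_n\sum_{v\in\pm S}\frac{\theta(v-\zeta_n-b\eta)}{\theta(v-\zeta_n)}\ W_{n+1}(v|S_v)\ \Psi_{n+1}(S_v).
\end{multline}
In each of these three formulas, $b$ is the common height of the states $\Psi_n$ which occur in it.
\end{prop}

\begin{proof}
We write $\xi=\xi_n$ and $\zeta=\zeta_n$. The vector $\ket{\gamma+1}_n$ passes through the two R-matrices of \eqref{def-U} by \eqref{pa} and \eqref{pb}, with the factor $\theta(z+\xi+\eta)\theta(z-\xi)=\ths(\lambda,\zeta+\eta)$. The covector ${}_n\bra{\gamma-1}$ passes through them by \eqref{pc} and \eqref{pb}, with the factor $\theta(z-\xi+\eta)\theta(z+\xi)=\ths(\lambda,\zeta)$. Thus
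\begin{align}
  \cB_n(\lambda|\gamma)\ \ket{\gamma+1}_n&=\ket{\gamma-1}_n\ \cB_{n+1}(\lambda|\gamma+1),\label{B-ket}\\
  {}_n\bra{\gamma-1}\ \cB_n(\lambda|\gamma)&=\frac{\ths(\lambda,\zeta)}{\ths(\lambda,\zeta+\eta)}\ \cB_{n+1}(\lambda|\gamma-1)\ {}_n\bra{\gamma+1}.\label{B-bra}
\end{align}

\emph{Proof of \eqref{down}.} By Lemma~\ref{lem-basic}, we may give the argument $-\zeta$ to the rightmost operator in $\Psi_n(S')$. Its gauge parameter is $\gamma=\alpha-\beta_n-1$. At this point $z=-\xi$, and $\cU_n(-\zeta)=\theta(\eta)\,R_{an}(-2\xi)\,\cU_{n+1}(-\zeta)\,\mathbb P_{an}$. The permutation sends $Y_{\alpha+\beta_n}(-\xi)$ to the auxiliary space, where \eqref{vacuum} applies. Hence
\begin{align*}
  \cB_n(-\zeta|\gamma)\,\Psi_n(\emptyset)
  &=\frac{\theta(\eta)\,\kappa_{n+1}(-\zeta)}{\theta(-2\xi)\,D_n(\zeta)\,\theta(\beta_n\eta)}\
  \bar Y_\gamma(\xi)_a\,R_{an}(-2\xi)\,\ket{\gamma}_n\,Y_{\alpha+\beta_n}(\xi)_a\,\Psi_{n+1}(\emptyset)\\
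  &=c_n\,\ket{\gamma-1}_n\,\Psi_{n+1}(\emptyset),
\end{align*}
by \eqref{pb}, \eqref{wronskian} and \eqref{def-c}. Acting with the remaining operators by \eqref{B-ket}, we get \eqref{down}.

\emph{Proof of \eqref{remove}.} We consider $\Phi=f_S(\zeta)\,\Psi_n(S)$ as a function of $\zeta$. Iterating \eqref{B-bra} and using \eqref{wronskian}, we find
\begin{equation}\label{first-comp}
  {}_n\bra{\alpha-b}\,\Phi=-\theta(\xi+\alpha\eta)\ \Psi_{n+1}(S).
\end{equation}
By \eqref{wronskian} again, there is therefore a function $F$, with values in the space of the sites $n+1,\ldots,N$, such that
\[
  \theta(b\eta)\,\Phi=\ket{\alpha+b}_n\,\Psi_{n+1}(S)-\ket{\alpha-b}_n\,F(\zeta).
\]
Now $\Phi$ depends on $\zeta$ only through the vector $\ket{\alpha+\beta_n}_n$ and, for each $\lambda\in S$, through the factor
$R_{an}(z-\xi)\,\cU_{n+1}(\lambda)\,R_{an}(z+\xi)/\ths(\lambda,\zeta)$.
By \eqref{R-per}, this factor is conjugated by $\sigma^z_n$ when $\zeta\to\zeta+\pi$. It is conjugated by $\sigma_n^x$ and multiplied by $e^{-2i\eta}$ when $\zeta\to\zeta+\pi\omega$. Since $b=\beta_n+2|S|$, we see from \eqref{Y-per} that $\Phi$ transforms like $\ket{\alpha+b}_n$, so that
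\begin{equation}\label{F-per}
  F(\zeta+\pi)=F(\zeta),\qquad F(\zeta+\pi\omega)=e^{-2ib\eta}\,F(\zeta).
\end{equation}
As $\ket{\alpha-b}_n$ never vanishes, $F$ has at most simple poles, located modulo $\Gamma$ at the points $v\in\pm S$. At $\zeta=v$, the state $\Psi_n(S)$ is given by \eqref{down}. With the second expression in \eqref{def-c}, this yields
\[
  \lim_{\zeta\to v}\theta(\zeta-v)\,F(\zeta)=\theta(b\eta)\ W_{n+1}(v|S_v)\ \Psi_{n+1}(S_v).
\]
The sum in \eqref{remove} has the same poles and residues, and it also satisfies \eqref{F-per}. An entire function satisfying \eqref{F-per} with $b\eta\notin\Gamma$ vanishes, as is seen on its Fourier coefficients. This proves \eqref{remove}.

\emph{Proof of \eqref{up}.} Multiply \eqref{remove} by $c_n$, and rewrite each term of the sum by means of \eqref{down} and \eqref{shift}. This produces the terms $v\in\pm S$ of \eqref{up}. The left hand side of \eqref{remove} produces the term $v=\zeta$, by the first expression in \eqref{def-c}. The term $v=-\zeta$ is zero since $g_n(-\zeta)=0$.
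\end{proof}

\subsection{Action of the transfer matrix}

Let us introduce the even function $w(v)=\ths(2v,\eta)\,D_1(v)/\Pi$. Comparing \eqref{def-A} and \eqref{def-g}, we have
\begin{equation}\label{A-g}
  \frac{\bA(-v)}{w(v)}=\frac{h(v)\,g_1(v)}{\ths(v+\eta,v)} .
\end{equation}

\begin{prop}\label{prop-T}
Let $|S|=M$ and $S'=S\cup\{\lambda\}$. Then
\begin{equation}\label{act-T}
  \frac{\cT(\lambda)}{w(\lambda)}\ \Psi(S)=\sum_{v\in\pm S'}\frac{\bA(-v)\,Q_S(v+\eta)}{w(v)\,Q_{S'_v}(v)}\ \Psi(S'_v).
\end{equation}
\end{prop}

\begin{proof}
We add the site $0$ and set $\Phi(\xi_0)=Q_S(\zeta_0+\eta)\,\Psi_0(S)$. The prefactor cancels the dependence on $\xi_0$ of the denominators in \eqref{def-B}. Let $\mathsf U$ be the operator $\cU_1(\lambda)$ with $\mathcal H_0$ as its auxiliary space. The reflection equation \eqref{refl} says that, for any $\mu$,
\[
  \mathsf U\ \cU_0(\mu)\big|_{\xi_0=-z}=\cU_0(\mu)\big|_{\xi_0=z}\ \mathsf U .
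\]
Together with \eqref{vacuum}, this gives $\mathsf U\,\Phi(-z)=\kappa_1(\lambda)\,\Phi(z)$. We expand both sides by \eqref{remove}, with $b=\beta-1$ and with $\zeta_0=-\lambda$ and $\zeta_0=\lambda-\eta$ respectively. Applying the covector $\bar Y_{\alpha-\beta+1}(-z)$ at site $0$, we obtain
\begin{multline}\label{act-A}
  \bar Y_{\alpha-\beta+1}(-z)\,\cU_1(\lambda)\,Y_{\alpha+\beta-1}(z)\ \Psi(S)
  =\kappa_1(\lambda)\,\theta(-z-\alpha\eta)\,\theta(\beta\eta-\eta)\,\frac{Q_S(\lambda-\eta)}{Q_S(\lambda)}\ \Psi(S)\\
  +\theta(2z)\,D_1(\lambda)\sum_{v\in\pm S}\frac{\theta(v+\lambda+\eta-\beta\eta)}{\theta(v+\lambda)}\ W_1(v|S_v)\ \Psi(S'_v).
\end{multline}

We now let $\alpha_1^+$ vary at fixed $\alpha$ and $\beta$, which changes neither the constraint nor the Bethe states. At $\alpha_1^+=-\lambda-\eta/2$ we have $h(v)=\theta(v-\lambda)\,\theta(v+\lambda+\eta-\beta\eta)$, whence
\[
  \bA(-\lambda)=0,\qquad
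  \Pi\,\bA(\lambda)=\theta(2\lambda+\eta)\,\kappa_1(\lambda)\,\theta(-z-\alpha\eta)\,\theta(\beta\eta-\eta).
\]
Moreover, by \eqref{A-g}, the coefficient of the term $v\in\pm S$ in \eqref{act-T} is $h(v)\,W_1(v|S_v)/\ths(v,\lambda)$. In view of \eqref{rank-one}, formula \eqref{act-T} at this value of $\alpha_1^+$ is thus \eqref{act-A} divided by $\theta(2z)D_1(\lambda)$. Both sides of \eqref{act-T} being even in $\lambda$, it also holds at $\alpha_1^+=\lambda-\eta/2$.

By \eqref{K+} and \eqref{A-g}, both sides of \eqref{act-T} are linear in $h$. Each component of their difference is therefore a theta function of order two of $\alpha_1^+$. If it were not identically zero, its two zeros would add up to $-\beta\eta$ modulo $\Gamma$. The two zeros that we have found add up to $-\eta$, so that the difference vanishes.
\end{proof}

\section{Action of local operators on boundary Bethe states}
\label{sec-act}

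Let $1\leq m\leq N$ and $\boldsymbol\epsilon,\boldsymbol{\epsilon'}\in\{1,2\}^m$. For $0\leq n\leq m$ we set
\begin{equation}
  b_n=\beta-\sum_{k=1}^n(-1)^{\epsilon_k},\qquad \bar b_n=b_m+\sum_{k=n+1}^m(-1)^{\epsilon'_k}.
\end{equation}
Let $\mathsf S(u|\gamma,b)$ be the matrix with columns $Y_{\gamma+b}(u)$ and $Y_{\gamma-b}(u)$, and let $E^{i,j}$ be the $2\times2$ matrix units. The local operators considered in \cite{NicT25} are
\begin{equation}\label{def-E}
  \barE=\prod_{n=1}^m\mathsf S_n(-\xi_n|\alpha-1,\bar b_n)\ E_n^{\epsilon'_n,\epsilon_n}\ \mathsf S_n^{-1}(-\xi_n|\alpha+1,b_n).
\end{equation}
Put $e_n=b_n-b_{n-1}$ and $e'_n=\bar b_n-\bar b_{n-1}$, which equal $+1$ for the index $1$ and $-1$ for the index $2$. By \eqref{wronskian}, the $n$-th factor of \eqref{def-E} is the matrix of rank one
\begin{equation}\label{E-rank-one}
  \ket{\alpha+e'_n\bar b_{n-1}}_n\ \ell_n,\qquad\text{with}\quad
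  \ell_n=\frac{-e_n\ {}_n\bra{\alpha-e_nb_{n-1}}}{\theta(b_n\eta)\,\theta(\xi_n+\alpha\eta+\eta)} .
\end{equation}
The covector $\ell_n$ annihilates $\ket{\alpha-e_nb_{n-1}}_n$, and
\begin{equation}\label{def-C}
  \ell_n\,\ket{\alpha+e_nb_{n-1}}_n=C_n\,\theta(b_{n-1}\eta),\qquad
  C_n=\frac{\theta(\xi_n+\alpha\eta)}{\theta(b_n\eta)\,\theta(\xi_n+\alpha\eta+\eta)} .
\end{equation}
Thus $\ell_n$ selects one of the two terms of \eqref{remove}, and the vector in \eqref{E-rank-one} is one of those in \eqref{down}--\eqref{up}.

Let $i_1<\dots<i_s$ be the sites at which $\epsilon_n=2$, and let $i_{s+1}>\dots>i_r$ be those at which $\epsilon'_n=1$. For $1\le p\le r$ and $i=i_p$ we define
\begin{equation}\label{def-F}
  F_p(v)=\prod_{k=1}^{i-1}\theta(v-\zeta_k)\times
  \begin{cases}
  \theta(v-\zeta_i-b_{i-1}\eta)\ \prod_{k=i+1}^m\theta(v-\zeta_k-\eta)&\text{if }p\leq s,\\[1mm]
  \theta(v-\zeta_i-\bar b_{i-1}\eta)\ \prod_{k=i+1}^m\theta(v-\zeta_k+\eta)&\text{if }p>s.
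  \end{cases}
\end{equation}
Given $\Lambda=\{\lambda_1,\ldots,\lambda_M\}$, we set $\Sigma=\Lambda\cup\{\zeta_1,\ldots,\zeta_m\}$ and $\mathcal V=(\pm\Lambda)\cup\{\zeta_1,\ldots,\zeta_m\}$. If $v_1,\ldots,v_r\in\mathcal V$ are distinct up to sign, we denote by $\Sigma^{(p)}$ the set $\Sigma$ deprived of $\pm v_1,\ldots,\pm v_p$, and we define
\begin{equation}\label{def-Z}
  Z(v_1,\ldots,v_r)=\prod_{p=1}^r\frac{\chi(v_p)}{Q_{\Sigma^{(p)}}(v_p)}\ \Psi(\Sigma^{(r)}),
  \qquad
  \chi(v)=\frac{\bA(-v)\,Q_\Lambda(v+\eta)}{w(v)} .
\end{equation}
Otherwise we set $Z(v_1,\ldots,v_r)=0$. The vector $Z$ is antisymmetric in its arguments: the exchange of $v_p$ and $v_{p+1}$ only affects a factor $\ths(v_p,v_{p+1})$ of the denominator.

\begin{prop}\label{prop-E}
For any $\boldsymbol\epsilon,\boldsymbol{\epsilon'}\in\{1,2\}^m$ and any generic set $\Lambda$ of cardinality $M$,
\begin{multline}\label{act-E}
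  \barE\ \Psi(\Lambda)=(-1)^s\prod_{n=1}^m\frac{C_n}{c_n\,f_\Lambda(\zeta_n)}
  \sum_{v_1,\ldots,v_s\in\pm\Lambda}\ \sum_{v_{s+1},\ldots,v_r\in\mathcal V}\\
  \prod_{p=1}^r\frac{F_p(v_p)\,\prod_{k=1}^m\theta(v_p+\zeta_k+\eta)}{h(v_p)\,\prod_{q<p}\ths(v_p+\eta,v_q)}\ Z(v_1,\ldots,v_r).
\end{multline}
\end{prop}

\begin{proof}
\emph{Removal of the sites.} We apply $\ell_1,\ldots,\ell_m$ in this order. Suppose that $\ell_n$ meets a state $\Psi_n(S)$ of height $b_{n-1}$, as is the case for $n=1$. By \eqref{remove} and \eqref{def-C}, the result is $C_n/f_S(\zeta_n)$ times $\Psi_{n+1}(S)$ if $\epsilon_n=1$, and $-C_n/f_S(\zeta_n)$ times the sum in \eqref{remove} if $\epsilon_n=2$. In both cases the new states have height $b_n$, so that we can continue. In this way one root $v_p\in\pm\Lambda$ is removed at each site $i_p$, $p\leq s$. Let $\Lambda^{(p)}$ be the set which then remains.

The factor $1/f_S(\zeta_k)$ produced at site $k$ is equal to $1/f_\Lambda(\zeta_k)$, multiplied by $\ths(\zeta_k+\eta,v_p)/\ths(\zeta_k,v_p)$ for each root $v_p$ removed earlier. We attach the latter factors to these roots. Apart from the overall factor $(-1)^s\prod_nC_n/f_\Lambda(\zeta_n)$, the weight of $v=v_p$, removed at $i=i_p$, is then
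\begin{multline}\label{weight-1}
  \frac{\theta(v-\zeta_i-b_{i-1}\eta)}{\theta(v-\zeta_i)}\ W_{i+1}(v|\Lambda^{(p)})\prod_{k=i+1}^m\frac{\ths(\zeta_k+\eta,v)}{\ths(\zeta_k,v)}\\
  =\frac{F_p(v)\ W_{m+1}(v|\Lambda^{(p)})}{\prod_{k=1}^m\theta(v-\zeta_k)}
  =\frac{F_p(v)\ W_1(v|\Sigma^{(p)})}{\prod_{k=1}^m\theta(v-\zeta_k+\eta)},
\end{multline}
where we have used successively the two relations \eqref{shift}.

\emph{Restoration of the sites.} We now have states $\Psi_{m+1}$ of height $b_m=\bar b_m$. We tensor them with the vectors of \eqref{E-rank-one}, for $n=m,\ldots,1$, using \eqref{down} if $\epsilon'_n=2$ and \eqref{up} if $\epsilon'_n=1$. In both cases states $\Psi_{n+1}$ of height $\bar b_n$ are turned into states $\Psi_n$ of height $b=\bar b_{n-1}$, the root $\zeta_n$ is added, and a factor $1/c_n$ appears. At each site $i=i_p$, $p>s$, one root $v=v_p$ is moreover removed. By \eqref{shift}, its weight is
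\begin{equation}\label{weight-2}
  \frac{\theta(v-\zeta_i-\bar b_{i-1}\eta)}{\theta(v-\zeta_i+\eta)}\ W_i\big(v\,\big|\,\Sigma^{(p)}\setminus\{\zeta_1,\ldots,\zeta_{i-1}\}\big)
  =\frac{F_p(v)\ W_1(v|\Sigma^{(p)})}{\prod_{k=1}^m\theta(v-\zeta_k+\eta)} .
\end{equation}
The values $v=-\zeta_k$ with $k\geq i$ do not contribute, since $g_i(-\zeta_k)=0$. The values $v=\zeta_k$ with $k<i$ may be included, since $F_p(\zeta_k)=0$. Hence $v_p$ can be taken to run over $\mathcal V$.

The weights \eqref{weight-1} and \eqref{weight-2} have the same form. To get \eqref{act-E}, it remains to insert into them
\[
  W_1(v_p|\Sigma^{(p)})
  =\frac{g_1(v_p)\,Q_\Sigma(v_p+\eta)}{Q_{\Sigma^{(p)}}(v_p)\prod_{q\leq p}\ths(v_p+\eta,v_q)}
  =\frac{\chi(v_p)}{Q_{\Sigma^{(p)}}(v_p)}\ \frac{\prod_{k=1}^m\ths(v_p+\eta,\zeta_k)}{h(v_p)\prod_{q<p}\ths(v_p+\eta,v_q)},
\]
where the second equality is \eqref{A-g}.
\end{proof}

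\section{On the elementary blocks of correlation functions}
\label{sec-corr}

From now on we write $Q=Q_\Lambda$, and we suppose that $\Lambda$ solves the Bethe equations
\begin{equation}\label{Bethe}
  \mathfrak a(\lambda_j)=-1\quad(1\leq j\leq M),\qquad\text{with}\quad
  \mathfrak a(u)=\frac{\bA(u)\,Q(u-\eta)}{\bA(-u)\,Q(u+\eta)} .
\end{equation}
They express that the function $\tau$ defined by the $TQ$-equation
\begin{equation}\label{TQ}
  \tau(u)\,Q(u)=\bA(u)\,Q(u-\eta)+\bA(-u)\,Q(u+\eta)
\end{equation}
has no pole at the zeros of $Q$. With
\begin{equation}
  t(u)=\frac{\theta'(u-\frac\eta2)}{\theta(u-\frac\eta2)}-\frac{\theta'(u+\frac\eta2)}{\theta(u+\frac\eta2)},
  \qquad \mathcal K(u)=t(u+\tfrac\eta2)+t(u-\tfrac\eta2),
\end{equation}
we define, for $1\leq i,j\leq M$ and $1\leq k\leq m$,
\begin{align}
  &\mathcal N_{ij}=\delta_{ij}\,(\log\mathfrak a)'(\lambda_i)+\mathcal K(\lambda_i+\lambda_j)-\mathcal K(\lambda_i-\lambda_j),\\
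  &\mathcal M_{jk}=t(\xi_k+\lambda_j)-t(\xi_k-\lambda_j)=-\partial_{\lambda_j}\log f_\Lambda(\zeta_k).\label{def-M}
\end{align}
The Gaudin matrix $\mathcal N$ is symmetric, and is the Jacobian matrix of the map $\Lambda\mapsto(\log\mathfrak a(\lambda_i))_{i}$.

We say that $Q$ is \emph{regular} if the points $\pm\lambda_j$ are distinct modulo $\Gamma$, if the numerator and the denominator of $\mathfrak a(\lambda_j)$ are non-zero, and if $\mathcal N$ is invertible. These conditions are implicit in the statement of \cite{NicT25}, which involves $\log\mathfrak a$ and $\mathcal N^{-1}$.\footnote{If $Q$ has a multiple zero $\lambda_j$, with $\tau$ entire and $\bA(-\lambda_j)Q(\lambda_j+\eta)\neq0$, then $\mathfrak a'(\lambda_j)=0$. In that case $\mathcal N$ has either a zero row or two proportional rows.} They ensure that $w(\lambda_j)$, $h(\pm\lambda_j)$, $Q(\zeta_n)$ and $Q(\zeta_n+\eta)$ do not vanish. For $v\in\mathcal V$ and $1\leq k\leq m$ we then set
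\begin{equation}\label{def-Omega}
  \Omega_k(\pm\lambda_j)=\pm\big[\mathcal N^{-1}\mathcal M\big]_{jk},\qquad \Omega_k(\zeta_l)=-\delta_{kl}.
\end{equation}

\subsection{Ratios of scalar products}

The following proposition adapts the argument of \cite{BelS19}. As we only need ratios, there is no normalisation to be determined.

\begin{prop}\label{prop-SP}
Let $Q$ be regular, and let $\bra Q$ be a covector such that $\bra Q\,\cT(u)=\tau(u)\bra Q$ for all $u$. Then, for $v_1,\ldots,v_m\in\mathcal V$,
\begin{equation}\label{ratio}
  \bra Q\,Z(v_1,\ldots,v_m)=(-1)^m\det_{1\leq p,k\leq m}\big[\Omega_k(v_p)\big]\ \bra Q\,Z(\zeta_1,\ldots,\zeta_m).
\end{equation}
\end{prop}

\begin{proof}
The Bethe equations read $\chi(-\lambda_j)=-\chi(\lambda_j)$. Both sides of \eqref{ratio} thus change sign when an argument $\lambda_j$ is replaced by $-\lambda_j$, and we may suppose that all $v_p$ belong to $\Sigma$. Consider Baxter's difference operator
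\[
  (\mathcal DP)(v)=\bA(v)\,P(v-\eta)+\bA(-v)\,P(v+\eta)-\tau(v)\,P(v).
\]
Let $S'\subset\Sigma$ have $M+1$ elements, let $\lambda\in S'$, and let $P=Q_{S'_\lambda}$. This function vanishes on $S'\setminus\{\lambda\}$, so that \eqref{act-T} paired with $\bra Q$ can be written as
\begin{equation}\label{system}
  \sum_{v\in S'}\frac{(\mathcal DP)(v)}{w(v)\,Q_{S'_v}(v)}\ \bra Q\,\Psi(S'_v)=0 .
\end{equation}
The $M+1$ functions $Q_{S'_\lambda}$, $\lambda\in S'$, form a Lagrange basis of the $(M+1)$-dimensional space of even entire functions with the quasi-periodicity of $\theta^{2M}$. Hence \eqref{system} holds for every $P$ in this space, and in particular for $P_j=\partial Q/\partial\lambda_j$.

Since $\bA(\zeta_k)=0$, equations \eqref{TQ} and \eqref{def-M} give
\[
  (\mathcal DP_j)(\zeta_k)=-w(\zeta_k)\,\chi(\zeta_k)\,\mathcal M_{jk}.
\]
At $v=\lambda_i$ we have $P_j(\lambda_i)=-\delta_{ij}Q'(\lambda_i)$, so that $-\tau(\lambda_i)P_j(\lambda_i)=\delta_{ij}(\tau Q)'(\lambda_i)$. Therefore $(\mathcal DP_j)(\lambda_i)$ is the total derivative with respect to $\lambda_j$ of the right hand side of \eqref{TQ} taken at $u=\lambda_i$. The latter is $w(\lambda_i)\chi(\lambda_i)[1+\mathfrak a(\lambda_i)]$, and \eqref{Bethe} gives
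\[
  (\mathcal DP_j)(\lambda_i)=-w(\lambda_i)\,\chi(\lambda_i)\,\mathcal N_{ij}.
\]
Let us fix distinct $v_1,\ldots,v_{m-1}\in\Sigma$ and write $X(v)=\bra Q\,Z(v_1,\ldots,v_{m-1},v)$. For $S'=\Sigma^{(m-1)}$ and $P=P_j$, equation \eqref{system} becomes
\[
  \sum_{i=1}^M\mathcal N_{ij}\,X(\lambda_i)+\sum_{k=1}^m\mathcal M_{jk}\,X(\zeta_k)=0\qquad(1\leq j\leq M).
\]
It follows that $X(v)=-\sum_k\Omega_k(v)\,X(\zeta_k)$ for $v\in\Lambda$. This relation is trivially true for $v=\zeta_l$, and also when $v_1,\ldots,v_{m-1}$ are not distinct. By antisymmetry it holds for each of the $m$ arguments of $Z$. Applying it to all of them, we obtain \eqref{ratio}.
\end{proof}

\subsection{The elementary blocks of the finite chain}

We say that $\tau$ is a \emph{simple} eigenvalue if the corresponding joint generalised eigenspace of the operators $\cT(u)$ has dimension one. The right and left eigenvectors $\ket Q$ and $\bra Q$ are then unique up to normalisation, with $\moy{Q\,|\,Q}\neq0$, and
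\begin{equation}
  \moy{O}=\frac{\bra Q\,O\,\ket Q}{\moy{Q\,|\,Q}}
\end{equation}
does not depend on the way in which they are constructed. This is the setting of \cite{NicT25}. Indeed, it is assumed there that $K_+$ and $K_-$ are not both scalar and that the inhomogeneities are generic. Under these assumptions $\cT$ is diagonalisable with simple spectrum, and any entire $\tau$ satisfying \eqref{TQ} is one of its eigenvalues \cite[Theorem~3.1 and Proposition~3.2]{NicT24}. We can now formulate the main result.

\begin{theorem}[Niccoli and Terras \cite{NicT25}]\label{th-main}
Suppose that the constraint \eqref{constraint} holds, and let $\alpha,\beta$ be given by \eqref{gauge}. Let $Q=Q_\Lambda$ be a regular solution of \eqref{Bethe} such that $\tau$ is a simple eigenvalue of the transfer matrix. Let $\boldsymbol\epsilon,\boldsymbol{\epsilon'}\in\{1,2\}^m$ satisfy $\sum_{n=1}^m(\epsilon'_n-\epsilon_n)=0$. Then, whenever the operator \eqref{def-E} and the terms below are defined,
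\begin{multline}\label{main}
  \moy{\barE}=\frac{(-1)^s\,\prod_{n=1}^mC_n\,h(\zeta_n)}
  {\prod\limits_{1\leq l<k\leq m}\theta(\xi_k-\xi_l)\prod\limits_{1\leq l\leq k\leq m}\theta(\xi_k+\xi_l)}\
  \sum_{v_1,\ldots,v_s\in\pm\Lambda}\ \sum_{v_{s+1},\ldots,v_m\in\mathcal V}\\
  \frac{\prod_{p,k=1}^m\theta(v_p+\xi_k+\frac\eta2)}{\prod\limits_{1\leq p<q\leq m}\theta(v_p-v_q-\eta)\,\theta(v_p+v_q+\eta)}\
  \prod_{p=1}^m\frac{F_p(v_p)}{h(v_p)}\ \det_{1\leq p,k\leq m}\big[\Omega_k(v_p)\big],
\end{multline}
with $h$, $C_n$, $F_p$ and $\Omega_k$ given by \eqref{def-A}, \eqref{def-C}, \eqref{def-F} and \eqref{def-Omega}.
\end{theorem}

\begin{proof}
Suppose first that the parameters $\xi_n,\alpha_\ell^\pm$ are generic. In \eqref{act-T} with $S=\Lambda$, the terms $v=\lambda_j$ and $v=-\lambda_j$ cancel by \eqref{Bethe}, so that $\cT(\lambda)\Psi(\Lambda)=\tau(\lambda)\Psi(\Lambda)$. Iterating \eqref{first-comp} over all sites, we find a component of $\Psi(\Lambda)$ which is a non-zero multiple of
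\[
  \Psi_{N+1}(\Lambda)=\prod_{j=1}^M\varphi_-\big((\alpha-\beta-N+2j-1)\eta\big).
\]
Here $\varphi_-\not\equiv0$ is the function \eqref{def-phi} with parameters $\alpha_\ell^-$. This product is generically non-zero, since $\alpha-\beta$ can be varied at fixed $\alpha^-_\ell$ without breaking \eqref{constraint}. We may therefore take $\ket Q=\Psi(\Lambda)$.

The condition on $\boldsymbol\epsilon,\boldsymbol{\epsilon'}$ means that $r=m$. We pair \eqref{act-E} with $\bra Q$ and use \eqref{ratio}, so that only $Z(\zeta_1,\ldots,\zeta_m)$ remains to be evaluated. By \eqref{A-g}, \eqref{shift} and \eqref{def-c},
\[
  \frac{\chi(\zeta_n)}{Q(\zeta_n)}=-\frac{c_n\,f_\Lambda(\zeta_n)\,h(\zeta_n)}{\theta(2\xi_n)}\prod_{l<n}\frac{\theta(\zeta_n+\zeta_l)}{\theta(\xi_n+\xi_l)},
\]
whereas $Q_{\Sigma^{(n)}}(\zeta_n)=Q(\zeta_n)\prod_{k=n+1}^m\ths(\zeta_n,\zeta_k)$. Hence
\[
  Z(\zeta_1,\ldots,\zeta_m)=\frac{(-1)^m\prod_{n=1}^mc_n\,f_\Lambda(\zeta_n)\,h(\zeta_n)}{\prod_{l<k}\theta(\xi_l-\xi_k)\,\prod_{l\leq k}\theta(\xi_l+\xi_k)}\ \Psi(\Lambda).
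\]
The factors $c_nf_\Lambda(\zeta_n)$ cancel those of \eqref{act-E}. We obtain \eqref{main} by writing $\theta(\xi_l-\xi_k)=-\theta(\xi_k-\xi_l)$ for $l<k$, and $\ths(v_q+\eta,v_p)=-\theta(v_p-v_q-\eta)\,\theta(v_p+v_q+\eta)$ for $p<q$. The two resulting signs $(-1)^{m(m-1)/2}$ compensate each other.

The general case follows by continuity. Choose a point $u_0$, with $\theta(2u_0)Q(u_0)\neq0$, at which $\tau(u_0)$ is a simple root of the characteristic polynomial of $\cT(u_0)$. Let the parameters vary slightly, subject to \eqref{constraint}. Then $\cT(u_0)$ keeps exactly one eigenvalue near $\tau(u_0)$. It is simple, and its spectral projector $\mathsf P$ varies continuously. As $\mathcal N$ is invertible, the implicit function theorem deforms $\Lambda$ continuously into a regular solution of \eqref{Bethe}. For generic deformed parameters, the deformed $\tau$ is an eigenvalue by the first paragraph of the proof, and it is necessarily the one associated with $\mathsf P$. Thus $\tr(\mathsf P\,\barE)$ is given by \eqref{main} for such parameters, and we can pass to the limit.
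\end{proof}

\begin{rem}
To compare with \cite[Theorem~6.1]{NicT25}, note that $\zeta_n$ is denoted there by $\xi_n^{(1)}$ and $v_p$ by $\lambda^\sigma_{\text{\textsc b}_p}$. One has $b_{i_p-1}=b_{i_p}+1$ for $p\leq s$ and $\bar b_{i_p-1}=\bar b_{i_p}-1$ for $p>s$. The signs $\sigma_{\text{\textsc b}_p}$ have been included in the rows of the determinant. In the Kronecker symbol which defines $\Omega$ there, $N$ should be read as $M$.
\end{rem}

\begin{rem}
In the version of July 2025 of \cite{NicT25}, the product of the $\theta(\xi_k+\xi_l)$ in the finite size formula runs over $l<k$, instead of $l\leq k$ as in \eqref{main}. This is a misprint: the missing factors $\theta(2\xi_k)$ do appear in the half-infinite chain formula of the same paper. Their necessity can be seen independently of our proof. For $m=1$, by \eqref{E-rank-one} and \eqref{def-C}, the operators $\barE/(C_1\theta(\beta\eta))$ with $\epsilon_1=\epsilon_1'=1$ and with $\epsilon_1=\epsilon_1'=2$ are complementary projectors. In the sum of their mean values \eqref{main}, the contributions of the Bethe roots cancel, and the term $v_1=\zeta_1$ gives $1$. Without the factor in question it would give $\theta(2\xi_1)$.
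\end{rem}

\section{Conclusion}

We have derived the multiple sum representation of \cite{NicT25} from the expansion \eqref{remove} of a Bethe state along its first site. This accounts for the shape of the result. The two families of summation variables, with their opposite orderings, come from the removal and from the restoration of the sites. The points $\zeta_k$ are the roots created when a site is restored, which is why they occur only in the second family. The determinant expresses the antisymmetry of $Z$.

We have only considered the finite chain. The passage to multiple integrals in \cite[Section~6.2]{NicT25} starts from the finite size formula and rests on assumptions about the Bethe roots of the ground state, to which we add nothing. The blocks with $\sum_n(\epsilon_n'-\epsilon_n)\neq0$ also remain to be computed. Proposition~\ref{prop-E} applies to them, but it produces states whose number of roots differs from $M$, and these are not covered by Proposition~\ref{prop-T}.

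\appendix

\section{Useful identities for the boundary K-matrix}
\label{app-K}

By the addition formulas for theta functions, the matrix elements of $\mathbb I$, $\sigma^x$, $i\sigma^y$ and $\sigma^z$ between $\bar Y_\gamma(-u)$ and $Y_\gamma(u)$ are $\theta_j(u)\,\theta_j(\gamma\eta)$, with $j=1,4,3,2$ respectively. Hence
\begin{equation}\label{def-phi}
  \bar Y_\gamma(-u)\,K(u)\,Y_\gamma(u)=\theta(2u)\,\varphi(\gamma\eta),\qquad
  \varphi=\tfrac12\big(\theta_1+c^x\,\theta_4+c^y\,\theta_3+c^z\,\theta_2\big).
\end{equation}
The four theta functions being linearly independent, $\varphi$ is not identically zero.

Let us now check \eqref{pK}. Jacobi's quartic identity \cite[\S21.22]{WhiW27} shows that $\varphi(\gamma\eta)=0$ for $\gamma\eta=\alpha_1+\alpha_2+\alpha_3$. For this value of $\gamma$ we therefore have $K(u)Y_\gamma(u)=\mathsf k(u)Y_\gamma(-u)$, with $\mathsf k$ entire and $\mathsf k(0)=1$. The matrix \eqref{def-K} satisfies \cite[Section~2]{NicT24}
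\begin{align*}
  &K(u)\,K(-u)=\prod_{\ell=1}^3\frac{\ths(\alpha_\ell,u)}{\theta^2(\alpha_\ell)}\ \mathbb I,\\
  &K(u+\pi)=-\sigma^zK(u)\sigma^z,\qquad
  K(u+\pi\omega)=(-e^{-2iu-i\pi\omega})^3\,\sigma^xK(u)\sigma^x .
\end{align*}
By the second line and \eqref{Y-per}, $\mathsf k$ has the quasi-periodicity of $\prod_\ell\theta(\alpha_\ell-u)$. It thus has three zeros, with sum $\alpha_1+\alpha_2+\alpha_3$ modulo $\Gamma$. By the first line, it has one zero in each pair $\{\alpha_\ell,-\alpha_\ell\}$. For generic parameters these zeros must be $\alpha_1,\alpha_2,\alpha_3$, which gives \eqref{pK}. The identity extends to all parameters by continuity.

\end{document}
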